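# A short proof of rigidity for post-Lie algebra structures with a semisimple Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burde, Dekimpe and Monadjem proved that if a pair $(\mathfrak g,\mathfrak n)$ of complex Lie algebras admits a post-Lie algebra structure and $\mathfrak g$ is semisimple, then $\mathfrak n\cong\mathfrak g$. They deduced this from a theorem on direct vector space sums of two semisimple subalgebras. We prove both theorems using a determinant identity, a count of the roots of height at most two, and Hall's marriage theorem. The decomposition theorems of Onishchik and Koszul are not needed. The same argument gives $\mathfrak g\cong\mathfrak n$ when $\mathfrak g$ is unimodular and $\mathfrak n$ is semisimple, which proves a conjecture of those authors.

## 1. Results

All Lie algebras are finite-dimensional over $\mathbb C$. We write $\dotplus$ for a direct sum of vector spaces and $\oplus$ for a direct sum of Lie algebras. A Lie algebra is *unimodular* if $\operatorname{tr}\operatorname{ad}x=0$ for all $x$. Perfect Lie algebras and reductive Lie algebras are unimodular.

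Let $\mathfrak g=(V,[\,,])$ and $\mathfrak n=(V,\{\,,\})$ be Lie algebras on the same vector space. A *post-Lie algebra structure* on $(\mathfrak g,\mathfrak n)$ is a bilinear product $x\cdot y=L(x)y$ such that $L$ is a Lie algebra homomorphism $\mathfrak g\to\operatorname{Der}(\mathfrak n)$ and

$$[x,y]=\{x,y\}+x\cdot y-y\cdot x. \tag{1}$$

The main results of Burde, Dekimpe and Monadjem [BDM1, Theorems 2.6 and 3.3] are the following.

**Theorem 1.** *If a Lie algebra $\mathfrak l=\mathfrak s_1\dotplus\mathfrak s_2$ is the direct vector space sum of two semisimple subalgebras, then $\mathfrak l\cong\mathfrak s_1\oplus\mathfrak s_2$. In particular, $\mathfrak l$ is semisimple.*

**Theorem 2.** *If $(\mathfrak g,\mathfrak n)$ admits a post-Lie algebra structure, with $\mathfrak g$ semisimple and $\mathfrak n$ arbitrary, then $\mathfrak n\cong\mathfrak g$.*

### Previous proofs

The proof in [BDM1] has two substantial inputs.

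* Semisimplicity rests on Onishchik's work [On1, On2] on factorizations of algebraic groups and their compact forms. It is used to show that if two semisimple subalgebras span a semisimple Lie algebra, then their intersection is semisimple.
* The isomorphism is then quoted from Koszul's theorem [Ko] on direct decompositions of reductive Lie algebras. That theorem extends one of Ozeki [Oz], who treated compact Lie algebras by topological methods.

Gubarev, Li, Sheng and Wang [GLSW, Theorem 4.2] recently gave another proof of Theorem 2 for *inner* structures, those with $L(\mathfrak g)\subseteq\operatorname{ad}\mathfrak n$. It also relies on Onishchik's results. These are the only proofs I know.

### What is new

We give a direct, elementary proof of the following statement, from which Theorems 1 and 2 follow in a few lines.

**Theorem A.** *Let $f,f'\colon\mathfrak a\to\mathfrak b$ be Lie algebra homomorphisms such that the linear map $f-f'$ is bijective. Suppose that*

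*(i) $\mathfrak a$ is semisimple, or*

*(ii) $\mathfrak a$ is unimodular and $\mathfrak b$ is semisimple.*

*Then $\mathfrak a\cong\mathfrak b$.*

The proof replaces both of the inputs above by two short lemmas and a matching argument. It uses no compact forms, group factorizations, cohomology, homotopy groups or classification of simple Lie algebras.

Theorems 1 and 2 need only case (i). Case (ii) requires no extra work and gives a further result.

**Theorem 3.** *If $(\mathfrak g,\mathfrak n)$ admits a post-Lie algebra structure, with $\mathfrak g$ unimodular and $\mathfrak n$ semisimple, then $\mathfrak g\cong\mathfrak n$.*

For reductive $\mathfrak g$ this is Conjecture 3.5 of [BDM1]. For perfect $\mathfrak g$ it was conjectured in [BDM2] and proved there in special cases, including $\mathfrak n=\mathfrak{sl}_3(\mathbb C)$. I know of no earlier proof of either conjecture. Solvable unimodular $\mathfrak g$ was excluded in [BD].

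### Borrowed ideas

The translations of post-Lie structures into homomorphisms in Section 4 come from [BDV]. The reduction of Theorem 2 to Theorem 1 follows [BDM1], as does the idea of conjugating two subalgebras into one Levi subalgebra. Lemma 1 adapts the classical use of a determinant attached to an open orbit, familiar from left-symmetric algebras [He]. Counting simple factors is a standard device in the topology of compact groups, where their number is the rank of $\pi_3$. Here we read that number from the nilradical of a Borel subalgebra.

## 2. Textbook facts

Let $\operatorname{Int}(\mathfrak b)$ be the group generated by the automorphisms $e^{\operatorname{ad}y}$, $y\in\mathfrak b$. It is a connected Lie group with Lie algebra $\operatorname{ad}\mathfrak b$. The zero Lie algebra counts as semisimple.

**Levi–Malcev theorem** [Bo, Ch. I, §6.8]. Every Lie algebra $\mathfrak b$ has a Levi subalgebra, that is, a semisimple subalgebra complementary to the radical. Any semisimple subalgebra can be moved into any given Levi subalgebra by an element of $\operatorname{Int}(\mathfrak b)$.

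**Borel subalgebras** [Hu, §16]. Let $\mathfrak s$ be semisimple. A Cartan subalgebra $\mathfrak s_0$ and a choice of positive roots give a triangular decomposition $\mathfrak s=\mathfrak s_-\dotplus\mathfrak s_0\dotplus\mathfrak s_+$, with

$$\dim\mathfrak s=\operatorname{rk}\mathfrak s+2\dim\mathfrak s_+. \tag{2}$$

The Borel subalgebra $\mathfrak s_0+\mathfrak s_+$ is solvable, and its derived algebra is $\mathfrak s_+$. Any solvable subalgebra can be moved into it by an element of $\operatorname{Int}(\mathfrak s)$.

**Roots of height one and two** [Hu, §§8.4, 10.2, 11.4, 14.1]. Let $c(\mathfrak s)$ be the number of simple ideals of $\mathfrak s$. Write $\mathfrak s_+^1=\mathfrak s_+$ and $\mathfrak s_+^{j+1}=[\mathfrak s_+,\mathfrak s_+^j]$. Then $\mathfrak s_+^j$ is the sum of the root spaces of height at least $j$.

The roots of height one are the vertices of the Dynkin diagram. The roots of height two are the sums of two adjacent vertices. With multiple edges counted once, the diagram is a forest with $\operatorname{rk}\mathfrak s$ vertices and $c(\mathfrak s)$ components, so it has $\operatorname{rk}\mathfrak s-c(\mathfrak s)$ edges. Hence

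$$\dim\mathfrak s_+/\mathfrak s_+^2=\operatorname{rk}\mathfrak s,\qquad
\dim\mathfrak s_+/\mathfrak s_+^3=2\operatorname{rk}\mathfrak s-c(\mathfrak s). \tag{3}$$

**Hall's marriage theorem** [Ha]. Let $N_1,\dots,N_m$ be finite sets such that $\left|\bigcup_{i\in I}N_i\right|\ge|I|$ for every $I\subseteq\{1,\dots,m\}$. Then there are pairwise distinct elements $\sigma(i)\in N_i$.

## 3. Proof of Theorem A

Call a pair of homomorphisms $f,f'\colon\mathfrak a\to\mathfrak b$ *stable* if $f-uf'$ is bijective for every $u\in\operatorname{Int}(\mathfrak b)$.

**Lemma 1.** *Let $f,f'\colon\mathfrak a\to\mathfrak b$ be homomorphisms of unimodular Lie algebras. If $f-f'$ is bijective, then $(f,f')$ is stable.*

*Proof.* Fix bases of $\mathfrak a$ and $\mathfrak b$, and put $D(u)=\det(f-uf')$ for $u\in\operatorname{Int}(\mathfrak b)$. For $x\in\mathfrak a$ let

$$u_x=e^{\operatorname{ad}f(x)}e^{-\operatorname{ad}f'(x)}.$$

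Since $f$ is a homomorphism, $f\,e^{-\operatorname{ad}x}=e^{-\operatorname{ad}f(x)}f$, and likewise for $f'$. Therefore

$$f-u_xf'=e^{\operatorname{ad}f(x)}\,(f-f')\,e^{-\operatorname{ad}x}.$$

By unimodularity the two outer factors have determinant $1$, so $D(u_x)=D(1)$.

The differential of $x\mapsto u_x$ at $0$ is $\operatorname{ad}\circ(f-f')$, which maps $\mathfrak a$ onto $\operatorname{ad}\mathfrak b$. Hence the elements $u_x$ cover a neighbourhood of $1$ in $\operatorname{Int}(\mathfrak b)$. The group is connected and $D$ is analytic, so $D$ is constant, with value $D(1)\ne0$. ∎

**Lemma 2.** *Let $f,f'\colon\mathfrak a\to\mathfrak b$ be a stable pair, with $\mathfrak a$ arbitrary and $\mathfrak b$ semisimple. Then $\mathfrak a$ is semisimple and $c(\mathfrak a)\le c(\mathfrak b)$.*

*Proof.* Write $\mathfrak a=\mathfrak s\dotplus\mathfrak r$, where $\mathfrak s$ is a Levi subalgebra and $\mathfrak r$ is the radical. The subalgebra $\mathfrak q=\mathfrak s_0+\mathfrak s_++\mathfrak r$ is solvable. So we can choose a triangular decomposition of $\mathfrak b$, and then $u\in\operatorname{Int}(\mathfrak b)$, such that both $f(\mathfrak q)$ and $uf'(\mathfrak q)$ lie in $\mathfrak b_0+\mathfrak b_+$.

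Since $\mathfrak s_+\subseteq[\mathfrak q,\mathfrak q]$, the homomorphisms $f$ and $uf'$ map $\mathfrak s_+$ into $\mathfrak b_+$, and hence $\mathfrak s_+^j$ into $\mathfrak b_+^j$. Their difference $\delta=f-uf'$ is therefore a linear bijection with

$$\delta(\mathfrak q)\subseteq\mathfrak b_0+\mathfrak b_+,\qquad
\delta(\mathfrak s_+^j)\subseteq\mathfrak b_+^j\quad(j\ge1).$$

Comparing codimensions in the first inclusion gives $\dim\mathfrak s_+\ge\dim\mathfrak b_+$. By the second inclusion with $j=1$, the map $\delta$ thus sends $\mathfrak s_+$ bijectively onto $\mathfrak b_+$. Now (2) and $\dim\mathfrak a=\dim\mathfrak b$ give

$$\operatorname{rk}\mathfrak s+\dim\mathfrak r=\operatorname{rk}\mathfrak b. \tag{4}$$

Moreover, $\delta$ induces surjections $\mathfrak s_+/\mathfrak s_+^j\to\mathfrak b_+/\mathfrak b_+^j$. Taking $j=2$ and $j=3$ and using (3), we get

$$\operatorname{rk}\mathfrak s\ge\operatorname{rk}\mathfrak b,\qquad
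2\operatorname{rk}\mathfrak s-c(\mathfrak s)\ge2\operatorname{rk}\mathfrak b-c(\mathfrak b).$$

The first inequality and (4) show that $\mathfrak r=0$ and that the ranks are equal. The second then reads $c(\mathfrak a)\le c(\mathfrak b)$. ∎

**Proof of Theorem A.**

*Step 1: the pair is stable and both algebras are semisimple.*

In case (ii) this follows from Lemmas 1 and 2.

In case (i), $\mathfrak b=f(\mathfrak a)+f'(\mathfrak a)$ is spanned by commutators, so it is unimodular. By Lemma 1 the pair is stable. By Levi–Malcev there are a Levi subalgebra $\mathfrak s$ of $\mathfrak b$ and an element $u\in\operatorname{Int}(\mathfrak b)$ such that $f(\mathfrak a)$ and $uf'(\mathfrak a)$ both lie in $\mathfrak s$. Then $\mathfrak b=(f-uf')(\mathfrak a)\subseteq\mathfrak s$, so $\mathfrak b$ is semisimple.

*Step 2: matching the simple ideals.*

Let $\mathfrak a_1,\dots,\mathfrak a_m$ and $\mathfrak b_1,\dots,\mathfrak b_n$ be the simple ideals of $\mathfrak a$ and $\mathfrak b$. We check Hall's condition for the sets

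$$N_i=\{\,j:\mathfrak a_i\text{ is isomorphic to a subalgebra of }\mathfrak b_j\,\}.$$

Given $I\subseteq\{1,\dots,m\}$, put

$$J=\bigcup_{i\in I}N_i,\qquad
\mathfrak k=\bigoplus_{j\in J}\mathfrak b_j,\qquad
\mathfrak d=(f-f')^{-1}(\mathfrak k).$$

The subspace $\mathfrak d$ is the set on which the two homomorphisms agree modulo the ideal $\mathfrak k$. So it is a subalgebra of $\mathfrak a$, and $\dim\mathfrak d=\dim\mathfrak k$.

Let $p\colon\mathfrak b\to\mathfrak k$ be the projection along the complementary ideal. Each $u\in\operatorname{Int}(\mathfrak k)$ extends to an element $\tilde u\in\operatorname{Int}(\mathfrak b)$ acting as the identity on that ideal. For $x\in\mathfrak d$, the components of $f(x)$ and $f'(x)$ in that ideal agree, so

$$(pf-upf')(x)=(f-\tilde uf')(x).$$

Hence $pf-upf'\colon\mathfrak d\to\mathfrak k$ is injective, and therefore bijective. Thus $pf,pf'\colon\mathfrak d\to\mathfrak k$ is a stable pair. By Lemma 2, $\mathfrak d$ is semisimple and $c(\mathfrak d)\le|J|$.

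If $i\in I$ and $j\notin J$, then every homomorphism $\mathfrak a_i\to\mathfrak b_j$ is zero, because $\mathfrak a_i$ is simple. So $f(\mathfrak a_i)$ and $f'(\mathfrak a_i)$ lie in $\mathfrak k$. It follows that the $\mathfrak a_i$ with $i\in I$ are simple ideals of $\mathfrak d$, and

$$|I|\le c(\mathfrak d)\le|J|.$$

By Hall's theorem there is an injective map $\sigma$ such that each $\mathfrak a_i$ embeds in $\mathfrak b_{\sigma(i)}$. The direct sum of these embeddings is an injective homomorphism $\mathfrak a\to\mathfrak b$. Since $\dim\mathfrak a=\dim\mathfrak b$, it is an isomorphism. ∎

## 4. Proofs of Theorems 1, 2 and 3

**Proof of Theorem 1.** Define homomorphisms $f,f'\colon\mathfrak s_1\oplus\mathfrak s_2\to\mathfrak l$ by $f(x,y)=x$ and $f'(x,y)=y$. Their difference is bijective, so Theorem A(i) applies. ∎

**Proof of Theorem 2.** Form the semidirect product $\mathfrak l=\mathfrak n\rtimes_L\mathfrak g$, with bracket

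$$[(v,x),(w,y)]=\bigl(\{v,w\}+x\cdot w-y\cdot v,\ [x,y]\bigr).$$

The maps $x\mapsto(0,x)$ and $x\mapsto(x,x)$ are injective homomorphisms $\mathfrak g\to\mathfrak l$, the second by (1). Their images are complementary subspaces. By Theorem 1, $\mathfrak l\cong\mathfrak g\oplus\mathfrak g$.

Thus $\mathfrak n$ is an ideal of a semisimple Lie algebra, with quotient $\mathfrak g$. So $\mathfrak n$ is semisimple and

$$\mathfrak n\oplus\mathfrak g\cong\mathfrak l\cong\mathfrak g\oplus\mathfrak g.$$

Comparing the number of simple ideals of each isomorphism type gives $\mathfrak n\cong\mathfrak g$. ∎

**Proof of Theorem 3.** Since $\mathfrak n$ is semisimple, $\operatorname{ad}\colon\mathfrak n\to\operatorname{Der}(\mathfrak n)$ is an isomorphism. Hence $R=\operatorname{ad}^{-1}\circ L\colon\mathfrak g\to\mathfrak n$ is a homomorphism, and $x\cdot y=\{Rx,y\}$. By (1),

$$\{Rx+x,\,Ry+y\}=R[x,y]+x\cdot y-y\cdot x+\{x,y\}=R[x,y]+[x,y].$$

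So $R+\operatorname{id}\colon\mathfrak g\to\mathfrak n$ is also a homomorphism. Apply Theorem A(ii) with $f=R+\operatorname{id}$ and $f'=R$. ∎

**Remark.** Unimodularity cannot be dropped from Theorem A(ii). For semisimple $\mathfrak b\neq0$, the algebra $\mathfrak a=(\mathfrak b_0+\mathfrak b_+)\oplus\mathfrak b_-$ is solvable, yet its two coordinate maps to $\mathfrak b$ have bijective difference.
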